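\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[letterpaper,hmargin=1.0in,vmargin=1.0in]{geometry}
\numberwithin{equation}{section}

\newtheorem{atheorem}{Theorem}
\renewcommand{\theatheorem}{\Alph{atheorem}}
\newtheorem{maintheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\Var}{\mathrm{Var}}
\newcommand{\Ent}{\mathrm{Ent}}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\rel}{t_{\mathrm{rel}}}
\newcommand{\mix}{t_{\mathrm{mix}}}
\newcommand{\mixx}{t_{\mathrm{mix},x}}
\newcommand{\hit}{\mathrm{hit}}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb E}
\renewcommand{\Pr}{\mathbb P}
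\newcommand{\Z}{\mathbb Z}

\begin{document}

\title{The product condition characterizes cutoff\\ under non-negative curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Consider simple random walk on a sequence of graphs with non-negative Bakry--\'Emery curvature, whose degrees are at most logarithmic in the number of vertices. We prove that it exhibits cutoff if and only if the relaxation time is negligible compared with the mixing time. The restriction on the degrees is optimal. The equivalence was known for abelian Cayley graphs, and for general non-negatively curved graphs it was known up to a factor logarithmic in the degree.

More generally, a sequence of non-negatively curved Markov chains, reversible or not, with symmetric support and smallest transition rate $q$, exhibits cutoff from any prescribed starting states for which $\mix/\rel\gg\log(e+1/(q\mix))$. This condition is sharp. With no assumption on the rates, we show that the product condition can fail to give cutoff only if the chain makes jumps whose reversal is exponentially unlikely.

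We also give two counter-examples. The criterion is false for Ollivier curvature, even when $\rel=O(\sqrt{\mix})$. The relation between hitting times and mixing times that Hermon conjectured for non-reversible chains is false as well.
\end{abstract}

\section{Introduction}

Basu, Hermon and Peres \cite{BHP} showed that cutoff for reversible chains amounts to concentration of the hitting times of the worst large sets. Hermon \cite{H} extended this to prescribed initial distributions. These results reduce cutoff to a concentration statement, and they leave open when that statement holds.

Peres suggested that in natural families nothing should be needed beyond the product condition $\rel=o(\mix)$. Examples of Aldous and of Pak show that some hypothesis is required (see \cite[Chapter 18]{LP}). The suggestion is correct for birth and death chains \cite{DLP}, for trees \cite{BHP}, and for non-negatively curved diffusions \cite{Sdiff}. Here we prove it for non-negatively curved finite chains, under the optimal assumption on their transition rates.

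\medskip

Let $(\Omega,P,\pi)$ be an irreducible chain on a finite set $\Omega$, with transition matrix $P$ and stationary distribution $\pi$. We run it in continuous time. Thus $(X_t)_{t\ge0}$ has generator $L:=P-I$ and heat kernel $H_t:=e^{tL}$. We write $\Pr_x$, $\E_x$ and $\Var_x$ when $X_0=x$. Let
\[
d_x(t):=\|H_t(x,\cdot)-\pi\|_{\mathrm{TV}},\qquad \mixx(\eps):=\inf\{t\ge0:d_x(t)\le\eps\}.
\]
Put $d(t):=\max_xd_x(t)$, $\mix(\eps):=\max_x\mixx(\eps)$ and $\mix:=\mix(1/4)$. The \emph{relaxation time} $\rel$ is the inverse spectral gap of $\frac12(P+P^*)$, where $P^*$ is the time-reversal of $P$.

For a sequence of chains we usually suppress the index $n$. The sequence exhibits \emph{cutoff} if $\mix(1-\eps)/\mix(\eps)\to1$ for all $\eps\in(0,1/2)$. It exhibits \emph{$x_n$-cutoff} if the same holds for $t_{\mathrm{mix},x_n}$. It satisfies the \emph{product condition} if $\rel=o(\mix)$. For reversible chains, cutoff implies the product condition \cite[Proposition 18.4]{LP}.

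We say that $P$ has \emph{symmetric support} if $P(x,y)>0$ implies $P(y,x)>0$. We denote by $q_*$ the smallest positive off-diagonal entry of $P$.

\begin{definition}
For $f:\Omega\to\mathbb R$ let $\Gamma f(x):=\frac12\sum_yP(x,y)(f(y)-f(x))^2$. For $A\ge1$, we say that the chain satisfies $(\mathrm G_A)$ if
\begin{equation}\label{eq:G}
\Gamma(H_sf)\le A\,H_s(\Gamma f)\qquad\text{for all $f$ and all }s\ge0 .
\end{equation}
The chain has \emph{non-negative (Bakry--\'Emery) curvature} if it satisfies $(\mathrm G_1)$.
\end{definition}

Condition $(\mathrm G_1)$ is equivalent to its derivative at $s=0$, which can be checked on balls of radius two. See \cite{BGL,Snotes} for background and examples.

Salez \cite{S} was the first to derive cutoff from non-negative curvature. He did so for chains with symmetric support, under the assumption $\mix\gg(\rel\log(1/q_*))^2$. The best results to date are the following two.

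\begin{atheorem}[Pedrotti and Salez \cite{PS}]\label{thm:PS}
A sequence of non-negatively curved chains with symmetric support exhibits cutoff if $\mix/\rel\gg\log(1/q_*)$.
\end{atheorem}

\begin{atheorem}[Blachar, Hermon and Salez \cite{BHS}]\label{thm:BHS}
A sequence of random walks on finite abelian groups exhibits cutoff if $\mix/\rel\gg\log(e+1/(q_*\mix))$. If $1/q_*=O(\log|\Omega|)$, then cutoff is equivalent to the product condition. Conversely, there are abelian Cayley graphs on which simple random walk satisfies the product condition and has no cutoff, while the ratio of the degree to $\log|\Omega|$ diverges arbitrarily slowly. Along such examples the two sides of the first condition are of the same order.
\end{atheorem}

The logarithm in Theorem \ref{thm:PS} is a real restriction: the hypothesis already fails for the hypercube. Under strictly positive curvature \cite{PS} gives a better criterion, but that criterion is of no help at curvature zero. The proof of Theorem \ref{thm:BHS} writes the walk as a function of independent Poisson variables, and so relies on commutativity. Our first theorem shows that curvature is enough.

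\begin{maintheorem}\label{thm:main}
Let $(\Omega_n,P_n,\pi_n)$ be finite irreducible chains with symmetric support, all satisfying $(\mathrm G_A)$ for the same $A$. Fix $\delta\in(0,1)$. Let $t_n:=\mix(\delta)$ (resp.\ $t_n:=t_{\mathrm{mix},x_n}(\delta)$, for some $x_n\in\Omega_n$). If
\begin{equation}\label{eq:crit}
\frac{t_n}{\rel}\gg\log\Big(e+\frac1{q_*t_n}\Big),
\end{equation}
then the sequence exhibits cutoff (resp.\ $x_n$-cutoff).
\end{maintheorem}

When $q_*t_n$ is bounded away from zero, \eqref{eq:crit} is just the product condition. For sparse chains this turns out to be automatic. Write $\Ent(\pi):=-\sum_x\pi(x)\log\pi(x)$ and $\pi_{\min}:=\min_x\pi(x)$.

\begin{maintheorem}\label{thm:graphs}
Consider simple random walk on a sequence of non-negatively curved connected graphs with $|\Omega_n|\to\infty$ and maximal degree $O(\log|\Omega_n|)$. The following are equivalent:
\begin{itemize}
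\item[(i)] The sequence exhibits cutoff.
\item[(ii)] The sequence satisfies the product condition.
\end{itemize}
More generally, (ii) implies (i) for any sequence of chains as in Theorem \ref{thm:main} for which
\begin{equation}\label{eq:sparse}
1/q_*+\log(1/\pi_{\min})=O(\Ent(\pi)).
\end{equation}
\end{maintheorem}

Abelian walks are non-negatively curved. Hence the examples in Theorem \ref{thm:BHS} show that neither \eqref{eq:crit} nor the bound on the degrees can be weakened.

\begin{corollary}\label{cor:groups}
Let $\mu_n$ be conjugacy-invariant probability measures on arbitrary finite groups $G_n$, with symmetric generating supports and with $1/q_*=O(\log|G_n|)$. The corresponding random walks exhibit cutoff if and only if they satisfy the product condition.
\end{corollary}

\begin{remark}
Suppose that the chains in Theorem \ref{thm:main} are reversible and that \eqref{eq:crit} holds from $x_n$. Then all the equivalent statements of \cite[Theorem 1]{H} hold. In particular, for some $\alpha\in(0,1)$ there are sets which maximize the expected hitting time from $x_n$ among sets of stationary probability at least $\alpha$, and whose hitting times are concentrated around $t_{\mathrm{mix},x_n}(1/4)$.
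\end{remark}

Both theorems follow from an inequality which assumes nothing about the support or the size of the rates.

\begin{definition}
Let $q>0$. A jump from $z$ to $y\ne z$ is \emph{$q$-irreversible} if $P(y,z)<q$. We denote by $N_x(q,t)$ the expected number of $q$-irreversible jumps made during $[0,t]$ by the chain started at $x$.
\end{definition}

\begin{maintheorem}\label{thm:window}
For all $A\ge1$ and $\eps\in(0,1/2)$ there is a constant $C=C(A,\eps)$ with the following property. Let $(\Omega,P,\pi)$ be a finite irreducible chain satisfying $(\mathrm G_A)$. Let $x\in\Omega$ and $q>0$, and suppose that $t:=\mixx(\eps)>0$. Then
\begin{equation}\label{eq:window}
1-\frac{\mixx(1-\eps)}{\mixx(\eps)}\le C\Big(\frac1{\log(e+\Lambda)}+N_x(q,t)\Big),
\qquad\text{where }\ \Lambda:=\frac{t}{\rel\log(e+\frac1{qt})}.
\end{equation}
\end{maintheorem}

In Pak's example, cutoff is destroyed by adding rare jumps to a $\pi$-distributed state, which are almost impossible to undo. The next corollary says that under non-negative curvature every counter-example must contain jumps with this last feature.

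\begin{corollary}\label{cor:pak}
Consider chains satisfying $(\mathrm G_A)$, states $x_n$, and $t_n:=t_{\mathrm{mix},x_n}(\eps)$ for a fixed $\eps\in(0,1/2)$. Assume that $\rel=o(t_n)$ and that $\limsup t_{\mathrm{mix},x_n}(1-\eps)/t_n<1$. Then there is $c>0$ such that for all large $n$,
\[
N_{x_n}\big(t_n^{-1}e^{-ct_n/\rel},\,t_n\big)\ge c .
\]
\end{corollary}

\begin{remark}
Theorem \ref{thm:window} gives the sharp condition for cutoff, but we do not claim that it gives the sharp window. Where Theorems \ref{thm:PS} and \ref{thm:BHS} apply, the window bounds in \cite{PS,BHS} are better than \eqref{eq:window}. Theorem \ref{thm:BHS} also allows non-symmetric supports, which Theorem \ref{thm:main} does not.
\end{remark}

We now describe the proof. From \cite{Sdiff,PS} we take the idea of comparing a local Poincar\'e inequality with the dissipation of a logarithm. In those papers the logarithm is that of the density of $X_s$. The factor $\log(1/q_*)$ is the price of bounding its increments along edges.

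We work instead with the martingale $M_s:=\Pr[X_b\in B\mid X_s]$, where $B$ is a set of very small measure which witnesses that the chain is not mixed at time $b$. Curvature implies that a jump can, roughly, at most square $M_s$. So $1/\log(1/M_s)$, suitably normalized, is a positive supermartingale which no jump reduces by more than half. To pass from ``unmixed'' to ``mixed'' it must take many steps, each of them essentially one-way. The local Poincar\'e inequality then prevents the two outcomes from coexisting for long.

\medskip

Our last two results mark the limits of these statements. Recall that $P$ has \emph{non-negative Ollivier curvature} \cite{O} if, for all neighbors $x,y$ in its transition graph, $P(x,\cdot)$ and $P(y,\cdot)$ have a coupling whose expected graph distance is at most $1$. The criterion of \cite{S} quoted above is valid for this notion too. The following proposition shows that its exponent $2$ is then optimal. In particular, Theorems \ref{thm:PS} and \ref{thm:main} are both false for Ollivier curvature.

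\begin{proposition}\label{prop:ollivier}
There is a sequence of reversible chains with non-negative Ollivier curvature, on graphs of maximal degree $6$, which has no cutoff and satisfies
\[
\mix\asymp n,\qquad\rel=O(\sqrt n),\qquad q_*\asymp n^{-1/2}.
\]
\end{proposition}

Our argument watches the set $B$ at one fixed time, rather than waiting for it to be hit or left. Without reversibility this distinction matters. Let $T_B$ be the hitting time of $B$. Let $\hit_\alpha(\eps)$ be the least $t$ such that $\Pr_x[T_B>t]\le\eps$ for all $x$ and all $B$ with $\pi(B)\ge\alpha$. Let $t_*\le\rel$ be the least $t$ such that $\Var_\pi H_tf\le e^{-2}\Var_\pi f$ for all $f$. Hermon \cite[Conjecture 1.10]{H} conjectured that every finite irreducible chain satisfies
\begin{equation}\label{eq:conj}
\mix(\eps)\le\hit_{1-\delta}(\eps-\delta)+C_\delta t_* .
\end{equation}

\begin{proposition}\label{prop:nonrev}
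There are random walks on cyclic groups such that $\hit_\alpha(\eps')+\rel=o(\mix(\eps))$ for all $\alpha,\eps,\eps'\in(0,1)$. Hence \eqref{eq:conj} is false. So is the maximal inequality \cite[Conjecture 2.5]{H}, which implies \eqref{eq:conj} by \cite[Remark 2.6]{H}.
\end{proposition}

\section{Local Poincar\'e inequalities and a supermartingale estimate}

The first lemma is classical (see \cite[Section 4.7]{BGL}). We include the short proof.

\begin{lemma}\label{lem:local}
Assume $(\mathrm G_A)$. For all $f$, all $x\in\Omega$ and all $s\ge0$,
\begin{equation}\label{eq:local}
\frac{2s}A\,\Gamma(H_sf)(x)\le\Var_xf(X_s)\le2As\,\E_x[\Gamma f(X_s)].
\end{equation}
\end{lemma}

\begin{proof}
We have $L(g^2)-2gLg=2\Gamma g$. Differentiating $a\mapsto H_a[(H_{s-a}f)^2]$ therefore gives
\[
\Var_xf(X_s)=2\int_0^sH_a\Gamma(H_{s-a}f)(x)\,da .
\]
By \eqref{eq:G}, the integrand lies between $A^{-1}\Gamma(H_sf)(x)$ and $AH_s\Gamma f(x)$.
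\end{proof}

The left inequality in \eqref{eq:local} yields a discrete analog of Wang's Harnack inequality \cite{W}. We write $\KL(\nu\|\nu'):=\sum_w\nu(w)\log(\nu(w)/\nu'(w))$.

\begin{corollary}\label{cor:harnack}
Assume $(\mathrm G_A)$. Let $s>0$, and let $y,z$ satisfy $P(y,z)\ge q>0$. Then for all $B\subseteq\Omega$,
\begin{align}
H_s(z,B)^2&\le\Big(1+\frac A{qs}\Big)H_s(y,B),\label{eq:harnack}\\
\KL\big(H_s(z,\cdot)\,\|\,H_s(y,\cdot)\big)&\le\log\Big(1+\frac A{qs}\Big).\label{eq:KL}
\end{align}
\end{corollary}

\begin{proof}
By \eqref{eq:local}, every $f$ satisfies
\[
q\big(H_sf(z)-H_sf(y)\big)^2\le2\Gamma(H_sf)(y)\le\frac As\Var_yf(X_s).
\]
Take $f:=H_s(z,\cdot)/H_s(y,\cdot)$, which is well defined by irreducibility. Then $H_sf(y)=1$ and $H_sf(z)=\E_y[f(X_s)^2]=1+V$, where $V:=\Var_yf(X_s)$. So $qV^2\le AV/s$, that is,
\[
\E_y[f(X_s)^2]\le1+A/(qs).
\]
Now \eqref{eq:harnack} follows from the Cauchy--Schwarz inequality applied to $H_s(z,B)=\E_y[(f1_B)(X_s)]$. Inequality \eqref{eq:KL} follows from Jensen's inequality, $\E_z[\log f(X_s)]\le\log H_sf(z)$.
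\end{proof}

The next lemma is the main tool. A random variable with range $R$ may have variance of order $R^2$. For the logarithm of a supermartingale whose downward jumps are controlled, the lemma gains a factor $R$ on average over time. The elementary inequality in its proof is a form of the approximate chain rule of \cite{PS}.

\begin{lemma}\label{lem:super}
Assume $(\mathrm G_A)$. Let $q>0$ and $J=[s_0,s_1]\subseteq[0,t]$. Let $v_s:\Omega\to(0,\infty)$ be continuously differentiable in $s\in J$. Suppose that:
\begin{itemize}
\item[(a)] $(\partial_s+L)v_s\le0$;
\item[(b)] $v_s(y)\ge v_s(z)/2$ whenever $P(y,z)\ge q$;
\item[(c)] the functions $\phi_s:=\log v_s$, $s\in J$, take values in a common interval of length $R$.
\end{itemize}
Then for every $x\in\Omega$,
\[
\int_J\Var_x\phi_s(X_s)\,ds\le At\big(4R+R^2N_x(q,t)\big).
\]
\end{lemma}

\begin{proof}
Let $\Phi(a):=e^a-1-a\ge0$. By Taylor's formula, $\Phi(a)\ge a^2/4$ for $a\ge-\log2$. Let $\beta(z)$ be the total rate of $q$-irreversible jumps out of $z$, so that $N_x(q,t)=\int_0^t\E_x[\beta(X_s)]\,ds$. For every $z$ we have the identity
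\[
(\partial_s+L)\phi_s(z)=\frac{(\partial_s+L)v_s(z)}{v_s(z)}-\sum_yP(z,y)\,\Phi\big(\phi_s(y)-\phi_s(z)\big).
\]
The first term is non-positive by (a). In the sum we keep only those $y$ with $P(y,z)\ge q$. Using (b) and then (c), we obtain
\[
(\partial_s+L)\phi_s(z)\le-\frac14\sum_{y:\,P(y,z)\ge q}P(z,y)\big(\phi_s(y)-\phi_s(z)\big)^2\le-\frac12\Gamma\phi_s(z)+\frac{R^2}4\beta(z).
\]
Since $\frac d{ds}\E_x[\phi_s(X_s)]=\E_x[(\partial_s+L)\phi_s(X_s)]$, integration over $J$ gives
\[
\frac12\int_J\E_x[\Gamma\phi_s(X_s)]\,ds\le\E_x[\phi_{s_0}(X_{s_0})]-\E_x[\phi_{s_1}(X_{s_1})]+\frac{R^2}4N_x(q,t)\le R+\frac{R^2}4N_x(q,t).
\]
Finally, $\Var_x\phi_s(X_s)\le2At\,\E_x[\Gamma\phi_s(X_s)]$ for $s\le t$, by \eqref{eq:local}.
\end{proof}

\section{Two inequalities for the distance to equilibrium}

The first inequality is a standard truncation argument and needs no curvature. It says that if the chain is still unmixed long after time $b$, then at time $b$ it gives substantial weight to a very small set.

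\begin{lemma}\label{lem:trap}
Let $b,r\ge0$ and $\eps>0$, and suppose that $d_x(b+r)\ge\eps$. Then there is $B\subseteq\Omega$ with
\[
H_b(x,B)\ge\eps/2\qquad\text{and}\qquad\pi(B)\le\eps^{-2}e^{-2r/\rel}.
\]
\end{lemma}

\begin{proof}
Let $h:=H_b(x,\cdot)/\pi$, $K:=\eps^2e^{2r/\rel}$ and $B:=\{h>K\}$. By Markov's inequality, $\pi(B)\le1/K$. The function $g:=h1_{B^c}$ satisfies $\Var_\pi g\le\E_\pi[g^2]\le K$.

The density of $X_{b+r}$ with respect to $\pi$ is $H_r^*h$, where $H_r^*:=e^{r(P^*-I)}$. This operator contracts $L^1(\pi)$. By the Poincar\'e inequality it also satisfies $\Var_\pi H_r^*g\le e^{-2r/\rel}\Var_\pi g$, with or without reversibility (see \cite[Lemma 2.2]{H}). Therefore
\begin{align*}
2\eps\le\|H_r^*h-1\|_1&\le\|H_r^*(h1_B)-\E_\pi[h1_B]\|_1+\|H_r^*g-\E_\pi g\|_2\\
&\le2H_b(x,B)+e^{-r/\rel}\sqrt K=2H_b(x,B)+\eps.\qedhere
\end{align*}
\end{proof}

The second inequality shows that a sparse non-negatively curved chain cannot mix in a time much shorter than $1/q_*$.

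\begin{lemma}\label{lem:slow}
Assume $(\mathrm G_A)$. For all $t\ge0$,
\[
d(t)\Big(1+\log\frac1{\pi_{\min}}\Big)\ge\Ent(\pi)-\frac1{q_*}\int_0^{q_*t}\log\Big(1+\frac Aa\Big)\,da .
\]
\end{lemma}

\begin{proof}
Let $D_y(s):=\KL(H_s(y,\cdot)\|\pi)$ and $D(s):=\sum_y\pi(y)D_y(s)$, so that $D(0)=\Ent(\pi)$. For $s>0$, the backward equation $\partial_sH_s=LH_s$ gives
\begin{align*}
D_y'(s)&=\sum_zP(y,z)\sum_w\big(H_s(z,w)-H_s(y,w)\big)\log\frac{H_s(y,w)}{\pi(w)}\\
&=\sum_zP(y,z)\Big[D_z(s)-D_y(s)-\KL\big(H_s(z,\cdot)\,\|\,H_s(y,\cdot)\big)\Big].
\end{align*}
When we average over $y\sim\pi$, the terms $D_z-D_y$ cancel by stationarity. By \eqref{eq:KL} we get $D'(s)\ge-\log(1+A/(q_*s))$. So $D(t)$ is at least the right-hand side of the lemma.

On the other hand, let $h:=H_t(y,\cdot)/\pi\le1/\pi_{\min}$. On $\{h>1\}$ we have
\[
h\log h=(h-1)\log h+\log h\le(h-1)\big(\log(1/\pi_{\min})+1\big),
\]
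and elsewhere $h\log h\le0$. Thus $D_y(t)\le d_y(t)(1+\log(1/\pi_{\min}))$ for every $y$.
\end{proof}

\section{Proofs of Theorems \ref{thm:main}--\ref{thm:window} and Corollaries \ref{cor:groups} and \ref{cor:pak}}

\emph{Proof of Theorem \ref{thm:window}.}
Let $t_0:=\mixx(1-\eps)$ and $r:=(t-t_0)/3$. The left-hand side of \eqref{eq:window} equals $3r/t$ and is at most $1$. By enlarging $C$, we may assume that $\Lambda$ exceeds a large constant depending on $A$ and $\eps$, and that $r\ge t/\sqrt\Lambda$. Define
\[
\ell:=\log\frac4\eps+\log\Big(1+\frac A{qr}\Big),\qquad\eta:=\frac{\ell\,\rel}r,\qquad R:=\log\Big(1+\frac1\eta\Big).
\]
Note that $\ell>2$. Since $r\ge t/\sqrt\Lambda$ and $\Lambda$ is large,
\[
\ell\le\log\frac{4A\sqrt\Lambda}\eps+\log\Big(1+\frac1{qt}\Big)\le2\log\Lambda\cdot\log\Big(e+\frac1{qt}\Big).
\]
Consequently
\begin{equation}\label{eq:eta}
\frac1\eta\ge\frac{\sqrt\Lambda}{2\log\Lambda}\ge\Lambda^{1/3}\ge15,\qquad\text{and so}\qquad R\ge\max\Big\{\log16,\ \frac13\log\Lambda\Big\}.
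\end{equation}

\medskip\noindent
\emph{Step 1: the martingale.}
Let $b:=t_0+2r$, so that $b+r=t$. As $d_x$ is continuous and $t>0$, we have $d_x(b+r)=\eps$. Let $B$ be the set provided by Lemma \ref{lem:trap}. For $s\in J:=[t_0,t_0+r]$ define
\[
u_s(y):=H_{b-s}(y,B).
\]
Then $0<u_s\le1$ and $(\partial_s+L)u_s=0$. Since $b-s\ge r$, inequality \eqref{eq:harnack} gives
\begin{equation}\label{eq:square}
u_s(y)\ge e^{-\ell}u_s(z)^2\qquad\text{whenever }P(y,z)\ge q .
\end{equation}

\medskip\noindent
\emph{Step 2: the supermartingale.}
For $m\in(0,1]$ let
\[
F(m):=\frac\ell{\ell+\log(1/m)},\qquad\text{and set}\qquad v_s:=\eta+F(u_s).
\]
We check the hypotheses of Lemma \ref{lem:super}. With $a:=\ell+\log(1/m)>2$ we have $F''(m)=\ell(2-a)/(m^2a^3)<0$. So $F$ is concave, and
\[
(\partial_s+L)v_s\le F'(u_s)\,(\partial_s+L)u_s=0 .
\]
This is (a). If $P(y,z)\ge q$, then \eqref{eq:square} says that
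\[
\ell+\log\frac1{u_s(y)}\le2\Big(\ell+\log\frac1{u_s(z)}\Big).
\]
Hence $F(u_s(y))\ge F(u_s(z))/2$, which gives (b). Finally $\eta\le v_s\le1+\eta$, which gives (c). With $\phi_s:=\log v_s$, the lemma yields
\begin{equation}\label{eq:upper}
\int_J\Var_x\phi_s(X_s)\,ds\le At\big(4R+R^2N_x(q,t)\big).
\end{equation}

\medskip\noindent
\emph{Step 3: the variance is of order $R^2$.}
Fix $s\in J$. By the Markov property, $\E_x[u_s(X_s)]=H_b(x,B)\ge\eps/2$. As $u_s\le1$, the event
\[
E_+:=\{u_s(X_s)\ge\eps/4\}
\]
has probability at least $\eps/4$. On $E_+$ we have $\log(1/u_s(X_s))\le\ell$. Hence $F(u_s(X_s))\ge1/2$ and $v_s(X_s)\ge(1+\eta)/2$.

By stationarity, $\E_\pi u_s=\pi(B)$. So the set $\{u_s\le2\pi(B)/\eps\}$ has stationary probability at least $1-\eps/2$. Since $s\ge t_0$, we have $d_x(s)\le1-\eps$. Therefore the event
\[
E_-:=\{u_s(X_s)\le2\pi(B)/\eps\}
\]
has probability at least $\eps/2$. On $E_-$, the bound on $\pi(B)$ and the inequality $\log(2/\eps^3)\le3\ell$ give
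\[
\ell+\log\frac1{u_s(X_s)}\ge\ell+\frac{2r}\rel-\log\frac2{\eps^3}\ge\frac{2\ell}\eta-2\ell\ge\frac\ell\eta .
\]
Hence $v_s(X_s)\le2\eta$ on $E_-$.

The values of $\phi_s(X_s)$ on $E_+$ thus exceed its values on $E_-$ by at least
\[
\log\frac{1+\eta}{4\eta}=R-\log4\ge R/2,
\]
where we used \eqref{eq:eta}. On one of these two events, $\phi_s(X_s)$ is at distance at least $R/4$ from its mean. It follows that
\begin{equation}\label{eq:lower}
\Var_x\phi_s(X_s)\ge\eps R^2/64\qquad\text{for all }s\in J .
\end{equation}

The interval $J$ has length $r$. Comparing \eqref{eq:upper} with \eqref{eq:lower}, we get
\[
\frac rt\le\frac{64A}\eps\Big(\frac4R+N_x(q,t)\Big).
\]
Since $R\ge\frac13\log\Lambda$, this proves \eqref{eq:window}.\qed

\medskip

\emph{Proof of Theorem \ref{thm:main}.}
It suffices to consider $\eps<\min\{\delta,1/2\}$. Apply Theorem \ref{thm:window} with $q=q_*$. By symmetry of the support, $N_x(q_*,t)=0$. The quantity $\Lambda$ is increasing in $t$, and $t_{\mathrm{mix},x_n}(\eps)\ge t_{\mathrm{mix},x_n}(\delta)$. So \eqref{eq:crit} gives $\Lambda\to\infty$, and $x_n$-cutoff follows.

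For worst-case cutoff, take $x$ with $\mixx(\eps)=\mix(\eps)\ge\mix(\delta)$. Again $\Lambda\to\infty$. Hence $\mix(1-\eps)\ge\mixx(1-\eps)\ge(1-o(1))\mix(\eps)$.\qed

\medskip

\emph{Proof of Theorem \ref{thm:graphs}.}
Assume \eqref{eq:sparse}. As $1/q_*\ge1$, there is a constant $K$ such that $1/q_*$ and $1+\log(1/\pi_{\min})$ are both at most $K\,\Ent(\pi)$. Choose $\delta<\min\{1/4,1/(2K)\}$ so small that $K\int_0^\delta\log(1+A/a)\,da\le1/2$. Lemma \ref{lem:slow} gives $d(\delta/q_*)\ge1/(2K)>\delta$. Thus $q_*\mix(\delta)\ge\delta$, and the right-hand side of \eqref{eq:crit} is bounded for $t_n=\mix(\delta)$. Since $\mix(\delta)\ge\mix$, the product condition implies \eqref{eq:crit}, and hence cutoff.

For simple random walk on a graph of maximal degree $\Delta$, we have $1/q_*=\Delta$ and $1/(\Delta|\Omega|)\le\pi(x)\le\Delta/|\Omega|$ for all $x$. So \eqref{eq:sparse} holds when $\Delta=O(\log|\Omega|)$. The implication from (i) to (ii) holds by reversibility.\qed

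\medskip

\emph{Proof of Corollary \ref{cor:groups}.}
For $g\in G$ let $\nabla_gf(x):=f(xg)-f(x)$. By conjugacy invariance, $H_s$ commutes with $\nabla_g$. Jensen's inequality gives $(\nabla_gH_sf)^2\le H_s[(\nabla_gf)^2]$, and summing against $\mu(g)/2$ gives $(\mathrm G_1)$. As $\pi$ is uniform, \eqref{eq:sparse} holds. So the product condition implies cutoff.

Conversely, $P$ commutes with $P^*$. It therefore has an eigenvalue $\lambda\neq1$ with $1-\mathrm{Re}\,\lambda=1/\rel$. Testing against an eigenfunction gives $2d(t)\ge e^{-t/\rel}$. Thus $\mix(\eps)\ge\rel\log(1/(2\eps))$ for every $\eps$, and cutoff forces $\rel=o(\mix)$.\qed

\medskip

\emph{Proof of Corollary \ref{cor:pak}.}
For large $n$, the left-hand side of \eqref{eq:window} is at least some $\gamma>0$. With $q=t_n^{-1}e^{-ct_n/\rel}$ we have $\Lambda\to1/c$. Choose $c\le\gamma/(3C)$ so small that $1/\log(e+1/c)\le\gamma/(3C)$. Then \eqref{eq:window} gives $N_{x_n}(q,t_n)\ge2\gamma/(3C)-o(1)$, which is at least $c$ for large $n$.\qed

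\section{Examples}

In Aldous' example the chain chooses at random between a fast route and a slow route to equilibrium. Our first example spreads this choice over many steps, each with so little influence that Ollivier curvature stays non-negative.

\begin{example}[Proof of Proposition \ref{prop:ollivier}]
Let $c_0:=10^{-5}$, $k:=\lfloor c_0\sqrt n\rfloor$ and $\sigma:=k/(3n)$, with $n$ large. The states are the pairs $(z,y)$ with $z=(z_1,z_2)\in\{0,\dots,n\}^2$ and $y\in\{0,\dots,2k\}$. Define
\[
S:=\{z:|z_1-z_2|\le k,\ z_1\ge2k\},\qquad a(z):=\min\Big\{2,\ 1+\frac{\mathrm{dist}(z,S)}k\Big\},
\]
where $\mathrm{dist}$ is the $\ell^1$ distance. Consider the following rates, with moves that leave the state space suppressed:
\begin{itemize}
\item each $z_i$ increases by one at rate $1/2$, and decreases by one at rate $1+z_i/n$;
\item $y$ increases by one at rate $\sigma a(z)$, and decreases by one at rate $2\sigma a(z)$.
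\end{itemize}
Let $\mathcal L$ be this generator. The total rate is at most $6$, so $P:=I+\mathcal L/12$ is a transition matrix, and $q_*\asymp n^{-1/2}$. We measure time according to $\mathcal L$, which only changes all times by a factor $12$.

\medskip\noindent
\emph{Reversibility and relaxation time.}
The chain is reversible with respect to a product measure $\nu\otimes\nu\otimes\nu'$, where $\nu(j+1)\le\nu(j)/2$ and $\nu'(y)\propto2^{-y}$. Since $a\ge1$, its Dirichlet form dominates that of the product chain obtained by setting $a\equiv1$. By Cheeger's inequality, the three factors of that chain have spectral gaps at least of order $1$, $1$ and $\sigma$. Hence $\rel=O(\sqrt n)$.

\medskip\noindent
\emph{Curvature.}
Start two copies at neighboring states. Let them perform each move together at the smaller of their two rates, and let the excess rate move one copy alone.

If the states differ in $y$, the rates differ only at the boundary, where the excess move merges the copies. Suppose they differ in $z_i$. The excess moves of $z_i$ merge the copies and have total rate at least $1/n$. The excess moves of $y$ raise the distance to $2$. As $a$ is $1/k$-Lipschitz, they have total rate at most $3\sigma/k=1/n$. In both cases the drift of the distance is non-positive. The total rate of this coupling is at most $12$, so dividing its rates by $12$ gives the required coupling for $P$.

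\medskip\noindent
\emph{A time change.}
The coordinates $Z_1,Z_2$ are independent birth and death chains with drift at most $-1/2$ away from $0$. From any state they hit $0$ by time $3n$ with probability $1-o(1)$. By monotonicity, $Z=(Z_1,Z_2)$ is then within $o(1)$ of equilibrium at all times $t\ge3n$. Moreover,
\[
Y(t)=\widetilde Y(\Theta_t),\qquad\Theta_t:=\sigma\int_0^ta(Z(s))\,ds,
\]
where $\widetilde Y$ is independent of $Z$, with upward rate $1$ and downward rate $2$. By the law of large numbers, $\widetilde Y$ is within $o(1)$ of $\nu'$ at all times after $2.01k$. Started from $2k$, it stays above $k/200$ until time $1.99k$ with probability $1-o(1)$, whereas $\nu'(y>k/200)=o(1)$. Since $\Theta_t\le2\sigma t$, this already gives $\mix\ge2.9n$.

\medskip\noindent
\emph{Upper bound.}
We claim that from any initial state,
\begin{equation}\label{eq:anti}
\Pr[Z_1(s)=j]\le8/\sqrt s\qquad\text{for }j>k\text{ and }0<s\le4n .
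\end{equation}
Write $Z_1(s)=W_{N(s)}$, where $N$ is a Poisson process of rate $3$ and $W$ is an independent discrete-time chain. From $j$, with probability at least $1/6$, the chain $W$ steps down and reaches $0$ before returning to $j$. From $0$, it visits $j$ within $24n$ steps with probability at most $24n\,\nu(j)/\nu(0)=o(1)$. So the expected number of visits of $W$ to $j$ up to step $24n$ is at most $7$. Also $\max_i\Pr[N(s)=i]\le1/\sqrt s$, and $\Pr[N(4n)>24n]$ is exponentially small in $n$. This proves \eqref{eq:anti}.

If $a(z)<2$, then $z_1>k$ and $|z_1-z_2|<2k$. Let $U$ be the amount of time in $[0,4n]$ during which $a(Z(s))<2$. Conditioning on $Z_2$ and using \eqref{eq:anti},
\[
\E[U]\le\int_0^{4n}\frac{32k}{\sqrt s}\,ds\le128c_0n,\qquad\text{and so}\qquad\Pr[U>n/20]\le1/8 .
\]
On $\{U\le n/20\}$ we have $\Theta_{3.05n}\ge6.05\,\sigma n>2.01k$. Conditioning on the path of $Z$, we conclude that $d(3.05n)\le1/8+o(1)$. Hence $\mix\le3.05n$.

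\medskip\noindent
\emph{Lower bound.}
Start from $z=(n,n)$ and $y=2k$. The difference $D:=Z_1-Z_2$ jumps by $\pm1$ at state-dependent rates $p_\pm$ with $p_++p_-\le5$. The drift of each $Z_i$ is a decreasing function of its position, boundaries included. Hence $(p_+-p_-)D\le0$. For $g:=\cos(\pi D/(2k))$ and $|D|<k$ it follows that
\[
\mathcal Lg=(p_++p_-)\Big(\cos\frac\pi{2k}-1\Big)g-(p_+-p_-)\sin\frac\pi{2k}\,\sin\frac{\pi D}{2k}\ge-\frac7{k^2}\,g .
\]
Thus $e^{7s/k^2}g$, stopped when $|D|$ first equals $k$, is a submartingale. It starts at $1$ and vanishes once stopped. So $|D|<k$ throughout $[0,n/4]$ with probability at least $e^{-7n/(4k^2)}\ge e^{-2/c_0^2}$. With probability $1-o(1)$ we also have $Z_1\ge2k$ throughout this interval.

When both events occur, $a(Z(s))=1$ for all $s\le n/4$, and so $\Theta_{3.1n}\le5.95\,\sigma n<1.99k$. Therefore $d(3.1n)\ge e^{-2/c_0^2}-o(1)$. For a sufficiently small fixed $\eps$ and all large $n$ we get
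\[
\mix(1-\eps)\le3.05n<3.1n\le\mix(\eps),
\]
and there is no cutoff.\qed
\end{example}

In the second example a fast rotation sweeps through every set long before the chain has gathered enough randomness to mix.

\begin{example}[Proof of Proposition \ref{prop:nonrev}]
Let $k:=\lceil9\log m\rceil$. As in the Alon--Roichman theorem \cite{AR}, there are $a_1,\dots,a_k\in\Z_m$ with
\[
\frac1k\sum_{i=1}^k\cos(2\pi\xi a_i/m)\le\frac12\qquad\text{for all }\xi\in\Z_m\setminus\{0\}.
\]
Indeed, by Hoeffding's inequality, independent uniform choices fail with probability at most $me^{-k/8}<1$.

Let $\theta:=m^{-3/2}$. Consider the walk on $\Z_m$ which adds $1$ at rate $1-\theta$, and adds each $a_i$ at rate $\theta/k$. We call the latter moves long jumps. The characters diagonalize this walk, so $t_*\le\rel\le2m^{3/2}$.

With probability $1-o(1)$, during $[0,2m]$ the walk makes no long jump and at least $m$ unit steps. It then visits every state. Hence $\hit_\alpha(\eps')\le2m$ for all fixed $\alpha,\eps'$ and all large $m$.

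Now fix $K$ and consider the time $Km^{3/2}$. With probability $1-o(1)$, the number of unit steps made by then is within $m^{4/5}$ of its mean, and the number of long jumps is at most $\log\log m$. The walk then lies in a deterministic set of size at most
\[
(2m^{4/5}+1)(k+1)^{\log\log m}=o(m).
\]
So $d(Km^{3/2})\to1$ for every $K$. Thus $\mix(\eps)/m^{3/2}\to\infty$ for every $\eps\in(0,1)$.\qed
\end{example}

\end{document}
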